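\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Lc}{\mathbf{L}^{\mathrm{ch}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title[Optimal Lebesgue constants in Banach spaces]{Optimal Lebesgue constants and existence of semi-greedy bases in Banach spaces}
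\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how efficient the thresholding greedy algorithm can be made in a separable Banach space by choosing the basis. For every unbounded rate $\omega$, the space has a Markushevich basis with Lebesgue constants $O(\omega)$ if and only if it contains one biorthogonal sequence whose remote coordinate projections have norm $O(\omega)$. The Chebyshev version of the algorithm gains at most a logarithm, and gains nothing at power rates. Every power $m^\alpha$, $0<\alpha\le1$, is the exact optimal rate of some space. In particular, there is a space with a Schauder basis in which both algorithms have the worst possible order for every basis. In the bounded case we construct semi-greedy Schauder bases from a complemented spreading model, where earlier constructions needed a complemented subspace.
\end{abstract}

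\maketitle

\section{Introduction}

Throughout, $\X$ is a separable infinite-dimensional Banach space over $\F=\mathbb R$ or $\mathbb C$. A \emph{system} in $\X$ is a sequence $\U=(u_n,u_n^*)_{n=1}^\infty$ in $\X\times\X^*$ with $u_n^*(u_k)=\delta_{n,k}$ and $\sup_n(\Vert u_n\Vert+\Vert u_n^*\Vert)<\infty$. For a finite set $A\subset\N$ we put
$$P_A=P_A^{\U}=\sum_{n\in A}u_n^*\otimes u_n,\qquad\text{where }(f\otimes u)(x)=f(x)u.$$
A system $\B=(e_n,e_n^*)$ is a \emph{basis} if the $e_n$ span a dense subspace and the $e_n^*$ separate points. Thus, as in \cite{AAT}, no ordering is assumed. Our bases are Markushevich bases, and we say so explicitly when a basis is a Schauder basis.

A finite set $G$ is a \emph{greedy set} of $x\in\X$ if $|e_n^*(x)|\ge|e_k^*(x)|$ whenever $n\in G$ and $k\notin G$. The Thresholding Greedy Algorithm of S.~V. Konyagin and V.~N. Temlyakov \cite{KT} approximates $x$ by $P_Gx$. Its Chebyshev version, due to S.~J. Dilworth, N.~J. Kalton and D. Kutzarova \cite{DKK}, uses a best approximation from $\spn\{e_n:n\in G\}$ instead. Both are compared with $\sigma_m(x)$, the distance from $x$ to the set of linear combinations of $m$ basis vectors.

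\begin{defn}
The \emph{Lebesgue constants} $\Lb_m$ and $\Lc_m$ of $\B$ are the smallest numbers such that
$$\Vert x-P_Gx\Vert\le\Lb_m\,\sigma_m(x),\qquad \dist(x,\spn\{e_n:n\in G\})\le\Lc_m\,\sigma_m(x)$$
for all $x\in\X$ and all greedy sets $G$ of $x$ with $|G|=m$. The \emph{conditionality constants} of $\B$ are $k_m=\sup_{|A|\le m}\Vert P_A\Vert$.
\end{defn}

Every basis satisfies $1\le\Lc_m\le\Lb_m=O(m)$. A basis is \emph{greedy} if $(\Lb_m)$ is bounded, and \emph{semi-greedy} if $(\Lc_m)$ is bounded. It is \emph{almost-greedy} if $\Vert x-P_Gx\Vert\le C\Vert x-P_Ax\Vert$ for all greedy sets $G$ of $x$ and all $A$ with $|A|=|G|$. It is \emph{quasi-greedy} if $\Vert P_Gx\Vert\le C\Vert x\Vert$ for all greedy sets $G$ of $x$, and \emph{democratic} if $\Vert\sum_{n\in A}e_n\Vert\le C\Vert\sum_{n\in A'}e_n\Vert$ whenever $|A|\le|A'|$.

\begin{thm}[\cite{DKKT,DKK,B,BL}]\label{known}
A basis of a Banach space is semi-greedy if and only if it is almost-greedy, if and only if it is quasi-greedy and democratic.
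\end{thm}

That semi-greedy Schauder bases are almost-greedy was shown in \cite{DKK} under finite cotype, and by P.~M. Bern\'a \cite{B} in general. M. Berasategui and S. Lassalle \cite{BL} extended this to Markushevich bases. For such bases it fails without local convexity \cite{B2}. There are also precise estimates for the Lebesgue constants of a given basis in terms of other parameters of that basis \cite{GHO,BBG,BBGHO,BBGHO2,AAB}.

Here we fix the space and let the basis vary. How small can the Lebesgue constants be made, and does the Chebyshev step help? The main known results concern the bounded case. By \cite{DKK}, a space with a Schauder basis has an almost-greedy basis if it has a complemented subspace with a symmetric basis and finite cotype. That construction was developed further in \cite{AADK}. On the other hand, $c_0$ is the only $\mathcal L_\infty$-space with a quasi-greedy Schauder basis \cite{DKK}. We show that for every unbounded order of growth the first question has an exact answer, in terms of the following quantity.

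\begin{defn}
The \emph{asymptotic projection constants} of a system $\U$ are
$$c_m(\U)=\lim_{n\to\infty}\ \sup\{\Vert P_A^{\U}\Vert:\ |A|\le m,\ \min A\ge n\},\qquad m\in\N.$$
A \emph{rate} is a nondecreasing function $\omega:\N\to[1,\infty)$.
\end{defn}

The system need not be complete, and its closed span need not be complemented. Our main theorem says that one such sequence governs the best basis of the whole space.

\begin{thm}\label{main}
Let $\omega$ be an unbounded rate. The following are equivalent.
\begin{itemize}
\item[a)] $\X$ has a basis with $\Lb_m=O(\omega(m))$.
\item[b)] $\X$ has a basis with $k_m=O(\omega(m))$.
\item[c)] $\X$ contains a system $\U$ with $c_m(\U)=O(\omega(m))$.
\end{itemize}
\end{thm}

No approximation property is assumed, and democracy does not appear in b) or c). The next result is a counterpart of Theorem \ref{known} for spaces.

\begin{thm}\label{cheb}
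Let $\omega$ be a rate and $\tilde\omega(m)=\sum_{1\le 2^l\le m}\omega(2^l)$. If $\X$ has a basis with $\Lc_m=O(\omega(m))$, then it has a basis with $\Lb_m=O(\tilde\omega(m))$. In particular, for $0<\alpha\le1$, the space $\X$ has a basis with $\Lc_m=O(m^\alpha)$ if and only if it has a basis with $\Lb_m=O(m^\alpha)$.
\end{thm}

Every $m$-dimensional subspace is $\sqrt m$-complemented, so one might expect that the rate $\sqrt m$ can always be reached. In fact, the trivial bound $O(m)$ cannot be improved.

\begin{thm}\label{examples}
For each $0<\alpha\le1$ there is a Banach space $\X_\alpha$ with a Schauder basis and with the following properties.
\begin{itemize}
\item[a)] For every basis of $\X_\alpha$ there is $c>0$ such that $\Lb_m\ge\Lc_m\ge c\,m^\alpha$ for all $m$.
\item[b)] Some basis of $\X_\alpha$ satisfies $\Lb_m=O(m^\alpha)$.
\end{itemize}
In particular, $\Lb_m\approx\Lc_m\approx m$ for every basis of $\X_1$.
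\end{thm}

When the constants $c_m(\U)$ are bounded we obtain semi-greedy Schauder bases. Recall that $(u_n)$ \emph{generates a spreading model} if, for every finite scalar sequence $a=(a_1,\dots,a_m)$, the norms $\Vert\sum_ja_ju_{n_j}\Vert$ converge as $n_1<\dots<n_m$ and $n_1\to\infty$. The limit, as a function of $a$, is the spreading model.

\begin{thm}\label{endpoint}
Let $(z_n)$ be a Schauder basis of $\X$. Suppose that $\X$ contains a system $\U$ such that $\sup_mc_m(\U)<\infty$ and $(u_n)$ generates a spreading model not equivalent to the $c_0$-norm. Suppose also that each $u_n^*$ lies in the closed span of $(z_k^*)$, which is automatic if $\X$ is reflexive. Then $\X$ has a Schauder basis which is almost-greedy and semi-greedy.
\end{thm}

This contains the existence theorem of \cite{DKK} quoted above. Indeed, if $Y$ is complemented in $\X$ and has a symmetric basis, then $\X$ is isomorphic to $\X\oplus Y$, and we may interlace the two bases.

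\begin{cor}\label{coro}
\begin{itemize}
\item[a)] Suppose that $\X$ contains $c_0$, or has an infinite-dimensional complemented subspace with an unconditional basis, or is a weak Hilbert space. Then $\X$ has a basis with $\Lb_m=O(\omega(m))$ for each prescribed unbounded rate $\omega$.
\item[b)] If $\X$ contains $\ell_1$, then it has a basis with $\Lb_m=O(\sqrt m)$.
\item[c)] Every weak Hilbert space with a Schauder basis has a semi-greedy Schauder basis.
\end{itemize}
\end{cor}

\begin{rem}
The space $C[0,1]$ contains a complemented copy of $c_0$, but has no quasi-greedy Schauder basis, and so no greedy basis. Hence we cannot omit ``unbounded'' in Theorem \ref{main}, nor the exclusion of $c_0$ in Theorem \ref{endpoint}. We do not claim that the bases in Theorem \ref{main} are Schauder bases, or that the condition in Theorem \ref{endpoint} is necessary.
\end{rem}

Our constructions hide each troublesome vector in the average of a long block of well-behaved ones. This idea goes back to R.~I. Ovsepian and A. Pe\l czy\'nski \cite{OP}, and formula \eqref{mix} below is the one underlying \cite{DKK,AADK}. The new point is that the well-behaved vectors need to be controlled only on sets that are small compared with their position. Theorem \ref{cheb} uses the remote perturbations of \cite{B}, with differences of basis vectors as in \cite{BL}. The spaces $\X_\alpha$ come from the scheme of J. Bourgain and F. Delbaen \cite{BD}, in the form given in \cite{AH}. Tsirelson-type versions of that scheme are known (see \cite{AH,FOS}), and we prove the properties that we need.

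We write $\lesssim$ for an inequality up to a constant that is independent of the indices, sets, scalars and vectors over which it is asserted.

\section{Preliminary results}\label{prelim}

\subsection{Estimates for the Lebesgue constants}
For a basis $\B$, let $\Phi(m)$ and $\Psi(m)$ be the suprema of $\Vert\sum_{n\in A}a_ne_n\Vert$ and $\Vert\sum_{n\in A}a_ne_n^*\Vert$, respectively, over $|A|\le m$ and $|a_n|\le1$. The following estimates are standard (see \cite{GHO,BBGHO}).

\begin{lem}\label{leb}
For every basis,
$$k_m\le1+\max_{j\le m}\Lb_j\qquad\text{and}\qquad \Lb_m\le1+2k_m+\max_{j\le m}\frac{\Phi(j)\Psi(j)}{j}.$$
\end{lem}

\begin{proof}
For large $M$, the set $A$ is a greedy set of $x-P_Ax+M\sum_{n\in A}e_n$. The best $|A|$-term error of this vector is at most $\Vert x\Vert$. Hence $\Vert I-P_A\Vert\le\Lb_{|A|}$.

Next, let $G$ be a greedy set of $x$ with $|G|=m$. Let $z\in\spn\{e_n:n\in A\}$ with $|A|=m$, and put $y=x-z$. Then
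$$x-P_Gx=(I-P_{G\cup A})y+P_{A\setminus G}x.$$
The first term has norm at most $(1+2k_m)\Vert y\Vert$. If $j=|A\setminus G|=|G\setminus A|\ge1$ and $t=\min_{n\in G}|e_n^*(x)|$, the second has norm at most $t\Phi(j)$. Finally, $jt\le\sum_{n\in G\setminus A}|e_n^*(y)|\le\Psi(j)\Vert y\Vert$.
\end{proof}

\subsection{Systems of differences}
By a theorem of A. Brunel and L. Sucheston \cite{BS}, every bounded sequence has a subsequence that generates a spreading model. For the vectors of a system, this model dominates a multiple of $\max_j|a_j|$, so it is a norm. By compactness, for each fixed $m$ the convergence is uniform on the unit sphere of $\F^m$.

Let $\U$ be a system and let $\T\subset\X^*$ be countable. Choose $n_1<n_2<\cdots$ such that $(u_{n_i})$ generates a spreading model $\Vert\cdot\Vert_\U$, and such that $f(u_{n_i})$ and $u_{n_i}^*(x)$ converge for all $f\in\T$ and $x\in\X$. This is possible by a diagonal argument, since $\X$ is separable. Put
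$$v_i=u_{n_{2i-1}}-u_{n_{2i}},\qquad v_i^*=\tfrac12\big(u_{n_{2i-1}}^*-u_{n_{2i}}^*\big).$$
We call $\V=(v_i,v_i^*)$ a \emph{difference system} of $\U$ relative to $\T$. It is a system, and
\begin{equation}\label{null}
f(v_i)\to0\quad(f\in\T),\qquad v_i^*(x)\to0\quad(x\in\X).
\end{equation}
The sequence $(v_i)$ generates the spreading model $\Vert a\Vert_\V=\Vert(a_1,-a_1,a_2,-a_2,\dots)\Vert_\U$. Define
$$\Vert a\Vert_\Sp=\sup_{|\theta_j|\le1}\Vert(\theta_ja_j)_j\Vert_\V,\qquad\varphi(m)=\Vert\one_{\{1,\dots,m\}}\Vert_\Sp,$$
$$\psi(m)=\lim_{n\to\infty}\sup\Big\{\Big\Vert\sum_{i\in A}a_iv_i^*\Big\Vert:\ |A|\le m,\ \min A\ge n,\ |a_i|\le1\Big\}.$$
The norm $\Vert a\Vert_\Sp$ is monotone in the moduli $|a_j|$, and it does not change when zeros are inserted in $a$. The functions $\varphi$ and $\psi$ are nondecreasing and subadditive. Every such function satisfies
\begin{equation}\label{sub}
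\frac{\varphi(N)}{N}\le\frac{2\varphi(m)}{m},\qquad m\le N.
\end{equation}
Parts a) and b) of the next lemma are classical (see \cite{BS} and \cite[Section 3.a]{LT}).

\begin{lem}\label{diff}
\begin{itemize}
\item[a)] $\Vert a\Vert_\V\le\Vert a\Vert_\Sp\le4\Vert a\Vert_\V$.
\item[b)] If $A_1<\dots<A_r$ are finite sets and $b_l$ is the mean of $|a_i|$ over $i\in A_l$, then $\Vert\sum_lb_l\one_{A_l}\Vert_\Sp\le2\Vert a\Vert_\Sp$.
\item[c)] $c_m(\V)\le2c_m(\U)$.
\item[d)] $m\le\varphi(m)\psi(m)\le16\,m\,c_m(\V)$.
\end{itemize}
\end{lem}

\begin{proof}
a) Fix $j$ and $M$. Move the other entries apart, so that the pair $(a_j,-a_j)$ can be placed at any of the positions $(p,p+1),\dots,(p+M-1,p+M)$. These $M$ sequences have the same norm $\Vert\cdot\Vert_\U$. In their average the pair telescopes to a vector of norm $O(1/M)$. So deleting a coordinate does not increase $\Vert\cdot\Vert_\V$. By convexity, neither does multiplying the coordinates by numbers in $[0,1]$. Now split $\theta_j$ into its positive and negative, real and imaginary parts.

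b) Let $N_l=|A_l|$, and take successive intervals of lengths $3N_l$. Copy $(|a_i|)_{i\in A_l}$ into consecutive places of the $l$-th interval, with an offset $s_l\in\{0,\dots,2N_l-1\}$. Each resulting sequence has norm at most $\Vert a\Vert_\Sp$. Their average over all offsets equals $b_l/2$ on at least $N_l$ places of the $l$-th interval.

c) The vector $2P_A^\V x$ is a signed sum of the four vectors
$$\sum_{i\in A}u^*_{n_{2i-s}}(x)\,u_{n_{2i-s'}},\qquad s,s'\in\{0,1\}.$$
When $|A|\le m$ and $\min A\to\infty$, replacing $s'$ by $s$ changes the norm by a factor that tends to $1$, uniformly in $x$. For $s'=s$ we have a coordinate projection of $\U$.

d) For the first inequality, apply $\sum_{i\in A}v_i^*$ to $\sum_{i\in A}v_i$, with $|A|=m$ and $\min A\to\infty$. For the second, let $|A|=m$ with $\min A$ large. By b) and a),
\[\sum_{i\in A}|v_i^*(x)|\le\frac{2m}{\varphi(m)}\Vert(v_i^*(x))_{i\in A}\Vert_\Sp\le\frac{16m}{\varphi(m)}\Vert P_A^\V x\Vert.\qedhere\]
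\end{proof}

It follows that there is an increasing function $\nu:\N\to\N$ with the following property. If $|A|=m$ and $\min A\ge\nu(m)$, then for all scalars $a=(a_i)_{i\in A}$,
\begin{equation}\label{adm}
\begin{gathered}
\tfrac18\Vert a\Vert_\Sp\le\Big\Vert\sum_{i\in A}a_iv_i\Big\Vert\le2\Vert a\Vert_\Sp,\\
\Big\Vert\sum_{i\in A}a_iv_i^*\Big\Vert\le2\psi(m)\max_i|a_i|,\qquad\Vert P_A^\V\Vert\le2c_m(\V).
\end{gathered}
\end{equation}
We call such sets $A$ \emph{admissible}. Subsets of admissible sets are admissible.

\subsection{The mixing lemma}
Let $(B_n)_{n\ge1}$ be pairwise disjoint finite sets, called \emph{cells}, and let $N_n=|B_n|\ge1$. A nonempty finite set $A\subset\bigcup_nB_n$ is \emph{deep} if $N_n\ge|A|$ for every cell $B_n$ that meets $A$. In particular, every nonempty subset of a cell is deep. Given vectors $w_i,x_n\in\X$, functionals $w_i^*,x_n^*\in\X^*$ and a positive function $\varphi$, define for $i\in B_n$
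\begin{equation}\label{mix}
e_i=w_i-\frac1{N_n}\sum_{j\in B_n}w_j+\frac{\varphi(N_n)}{N_n}x_n,\qquad
e_i^*=w_i^*-\frac1{N_n}\sum_{j\in B_n}w_j^*+\frac{x_n^*}{\varphi(N_n)}.
\end{equation}
Note that
\begin{equation}\label{sums}
\sum_{i\in B_n}e_i=\varphi(N_n)\,x_n,\qquad\sum_{i\in B_n}e_i^*=\frac{N_n}{\varphi(N_n)}\,x_n^*.
\end{equation}

\begin{lem}\label{mixing}
Let $\varphi,\psi$ be positive, nondecreasing and subadditive, and let $\omega$ be a rate with $\varphi(m)\psi(m)\lesssim m\omega(m)$. Assume that for all deep sets $A$, with $m=|A|$, and all $|a_i|\le1$,
\begin{equation}\label{H1}
\Big\Vert\sum_{i\in A}a_iw_i\Big\Vert\lesssim\varphi(m),\quad\Big\Vert\sum_{i\in A}a_iw_i^*\Big\Vert\lesssim\psi(m),\quad\Big\Vert\sum_{i\in A}w_i^*\otimes w_i\Big\Vert\lesssim\omega(m).
\end{equation}
Assume also that
\begin{equation}\label{H2}
\Vert x_n\Vert\lesssim1,\qquad\varphi(m)\Vert x_n^*\Vert\lesssim\omega(m)\varphi(N_n)\quad(1\le m\le N_n).
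\end{equation}
Then, for the same sets and scalars,
\begin{equation}\label{deep}
\Big\Vert\sum_{i\in A}a_ie_i\Big\Vert\lesssim\varphi(m),\quad\Big\Vert\sum_{i\in A}a_ie_i^*\Big\Vert\lesssim\frac{m\omega(m)}{\varphi(m)},\quad\Big\Vert\sum_{i\in A}e_i^*\otimes e_i\Big\Vert\lesssim\omega(m).
\end{equation}
In particular, $(e_i)$ and $(e_i^*)$ are bounded.
\end{lem}

\begin{proof}
Put $r_i=e_i-w_i$ and $r_i^*=e_i^*-w_i^*$. If $i\in A\cap B_n$, then $N_n\ge m$. So \eqref{H1} for the set $B_n$, together with \eqref{H2} and \eqref{sub}, gives
$$\Vert r_i\Vert\lesssim\frac{\varphi(N_n)}{N_n}\lesssim\frac{\varphi(m)}m,\qquad\Vert r_i^*\Vert\lesssim\frac{\psi(m)}m+\frac{\omega(m)}{\varphi(m)}\lesssim\frac{\omega(m)}{\varphi(m)}.$$
The first two estimates in \eqref{deep} follow from the triangle inequality. For the third, let $\Vert x\Vert\le1$ and write
$$\sum_{i\in A}e_i^*(x)e_i=\sum_{i\in A}w_i^*(x)w_i+\sum_{i\in A}w_i^*(x)r_i+\sum_{i\in A}r_i^*(x)e_i.$$
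The first sum has norm $\lesssim\omega(m)$. Since $\sum_{i\in A}|w_i^*(x)|\lesssim\psi(m)$, the second has norm $\lesssim\psi(m)\varphi(m)/m\lesssim\omega(m)$. By the first estimate in \eqref{deep}, the third has norm $\lesssim\varphi(m)\max_{i\in A}\Vert r_i^*\Vert\lesssim\omega(m)$.
\end{proof}

\section{Proof of the main results}

\subsection{Unbounded rates}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{leb} shows that a) implies b). Since $c_m(\B)\le k_m$, b) implies c). Assume c). Fix a dense sequence $\mathcal D$ in $\X$, and a sequence $\T$ in $\X^*$ that separates points. Let $\V$ be a difference system of $\U$ relative to $\T$. By Lemma \ref{diff},
$$c_m(\V)\lesssim\omega(m),\qquad m\le\varphi(m)\psi(m)\lesssim m\omega(m).$$
So at least one of $\varphi$ and $\psi$ is unbounded. Suppose first that $\varphi$ is. Let $F$ be the linear span of $\T\cup\{v_j^*:j\in\N\}$. By \eqref{null} and biorthogonality, $f(v_i)\to0$ for every $f\in F$.

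\emph{Step 1: the construction.} Suppose that we have chosen cells $B_1,\dots,B_{n-1}$ and a biorthogonal family $(e_i,e_i^*)$ indexed by their union, with all $e_i^*\in F$. Let $R=\sum_ie_i^*\otimes e_i$, with $R=0$ if $n=1$.

If $n$ is odd, let $d$ be the first term of $\mathcal D$ outside the range of $R$, and take $f\in\T$ with $f(d-Rd)\ne0$. If $n$ is even, let $f$ be the first term of $\T$ outside the range of $R^*$, and take $d\in\mathcal D$ with $f(d-Rd)\ne0$. In both cases put
$$x_n=\frac{d-Rd}{\Vert d-Rd\Vert},\qquad x_n^*=\frac{f-R^*f}{f(x_n)}\in F.$$
Then $Rx_n=0$, $R^*x_n^*=0$ and $x_n^*(x_n)=1$. Choose $N_n$ so large that
\begin{equation}\label{growth}
\varphi(N_n)\ge2\varphi(N_{n-1}),\qquad\omega(N_n)\ge2\omega(N_{n-1})
\end{equation}
if $n>1$, and so that $\varphi(N_n)\ge\Vert x_n^*\Vert\varphi(m)$ for the finitely many $m$ with $\omega(m)<\Vert x_n^*\Vert$. Then \eqref{H2} holds with constant $1$. For those $m$ it holds by the choice of $N_n$. For the other $m\le N_n$ it holds because $\Vert x_n^*\Vert\le\omega(m)$ and $\varphi(m)\le\varphi(N_n)$.

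The operator $R'=R+x_n^*\otimes x_n$ is a finite-rank projection whose functionals lie in $F$. Hence $\Vert R'v_i\Vert\to0$, and $\Vert R'^*v_i^*\Vert\to0$ by \eqref{null}. Let $B_n$ be an interval of $N_n$ integers, and for $i\in B_n$ put $w_i=v_i-R'v_i$. As $B_n$ moves to infinity, the matrix
$$\big((v_i^*-R'^*v_i^*)(w_j)\big)_{i,j\in B_n}$$
tends to the identity. Applying its inverse to the functionals $v_i^*-R'^*v_i^*$, we obtain $w_i^*\in F\cap\ker R'^*$ with $w_i^*(w_j)=\delta_{i,j}$ for $i,j\in B_n$. We fix $B_n$ beyond the previous cells, and so far out that
\begin{equation}\label{close}
\min B_n\ge\nu(N_n),\qquad\sum_{i\in B_n}\big(\Vert w_i-v_i\Vert+\Vert w_i^*-v_i^*\Vert\big)\le2^{-n}.
\end{equation}

Define $e_i$ and $e_i^*$ for $i\in B_n$ by \eqref{mix}. Then $e_i^*\in F$, and for $i,j\in B_n$,
$$e_i^*(e_j)=\Big(\delta_{i,j}-\frac1{N_n}\Big)+\frac1{N_n}=\delta_{i,j}.$$
The new vectors lie in $\ker R$ and the new functionals lie in $\ker R^*$. So the enlarged family is biorthogonal, and the induction continues. By \eqref{sums}, at odd steps $d$ enters the span of the $e_i$, and at even steps $f$ enters the span of the $e_i^*$. Thus these spans eventually contain every term of $\mathcal D$ and of $\T$, respectively.

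By \eqref{close}, every deep set is admissible. Then \eqref{adm} and \eqref{close} give \eqref{H1}, so Lemma \ref{mixing} applies. In particular $(e_i,e_i^*)$, indexed by $\bigcup_nB_n$, is a basis of $\X$.

\emph{Step 2: the estimates.} Let $|A|\le m$. Split $A$ into the sets $A\cap B_l$ with $N_l\le m$, and the remainder. Each nonempty piece is deep. By \eqref{deep}, \eqref{growth} and \eqref{sub},
\begin{align}
k_m&\lesssim\omega(m)+\sum_{N_l\le m}\omega(N_l)\lesssim\omega(m),\notag\\
\Phi(m)&\lesssim\varphi(m)+\sum_{N_l\le m}\varphi(N_l)\lesssim\varphi(m),\label{Phi}\\
\Psi(m)&\lesssim\frac m{\varphi(m)}\Big(\omega(m)+\sum_{N_l\le m}\omega(N_l)\Big)\lesssim\frac{m\omega(m)}{\varphi(m)}.\notag
\end{align}
Lemma \ref{leb} now gives $\Lb_m\lesssim\omega(m)$.

\emph{Step 3: the remaining case.} If $\varphi$ is bounded, then $\psi$ is unbounded, and we interchange vectors and functionals. In Step 1 we rescale the pair $(x_n,x_n^*)$ so that $\Vert x_n^*\Vert=1$. We choose $N_n$ using $\psi$ and $\Vert x_n\Vert$ in place of $\varphi$ and $\Vert x_n^*\Vert$. In \eqref{mix} we replace the last terms by $x_n/\psi(N_n)$ and $\psi(N_n)x_n^*/N_n$. The hypothesis \eqref{H1} is symmetric, because an operator and its adjoint have the same norm. So Lemma \ref{mixing} applies in $\X^*$, with $\X\subset\X^{**}$ supplying the functionals. Step 2 then gives $k_m\lesssim\omega(m)$, $\Psi(m)\lesssim\psi(m)$ and $\Phi(m)\lesssim m\omega(m)/\psi(m)$. Again $\Lb_m\lesssim\omega(m)$.
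\end{proof}

\subsection{The Chebyshev algorithm}

\begin{prop}\label{weak}
Let $\B$ be a basis and $\V$ a difference system of $\B$. For $x\in\X$, let $s_k(x)$ be the $k$-th largest of the numbers $|v_i^*(x)|$. Then
$$\varphi(k)\,s_k(x)\lesssim\Lc_k\Vert x\Vert,\qquad x\in\X,\ k\in\N.$$
\end{prop}

\begin{proof}
The case $k=1$ is clear, so let $k\ge2$ and $j=\lfloor k/2\rfloor$. Since $\B$ is a basis, $e_n^*(x)\to0$. Let $G$ be a greedy set of $x$ with $|G|=k$, and let $t=\min_{n\in G}|e_n^*(x)|$. Each $v_i^*$ is half the difference of two coordinate functionals, and these pairs are disjoint. Hence $s_k(x)\le t$, and we may assume that $t>0$.

Let $E=\spn(\{x\}\cup\{e_n:n\in G\})$. Choose finitely many norm-one functionals $f_s$ such that $\Vert w\Vert\le2\max_s|f_s(w)|$ for all $w\in E$. In the subsequence $(e_{n_i})$ that defines $\V$, pass to a further subsequence along which every $f_s$ converges. For indices $p_1<\dots<p_{2j}$ from it, put
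$$d=\frac t2\sum_{l=1}^j(e_{p_{2l-1}}-e_{p_{2l}}).$$
As $p_1\to\infty$ we have $f_s(d)\to0$ for each $s$, and
$$\Vert d\Vert\to\frac t2\Vert\one_{\{1,\dots,j\}}\Vert_\V\ge\frac{t\varphi(j)}8.$$
For large $p_1$, the set $G$ is a greedy set of $x+d$. Also $\sigma_k(x+d)\le\Vert x\Vert$. So there is $w\in E$ with $\Vert w+d\Vert\le\Lc_k\Vert x\Vert$. Since $\Vert w\Vert\le2\Vert w+d\Vert+2\max_s|f_s(d)|$, we obtain
$$\Vert d\Vert\le3\Lc_k\Vert x\Vert+2\max_s|f_s(d)|.$$
Let $p_1\to\infty$ and use $\varphi(k)\le3\varphi(j)$. This gives $t\varphi(k)\le72\,\Lc_k\Vert x\Vert$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cheb}]
Let $\B$ satisfy $\Lc_m\lesssim\omega(m)$, and let $\V$ be a difference system of $\B$. Let $A$ be admissible with $|A|\le m$, and let $x\in\X$. List the elements of $A$ in decreasing order of $|v_i^*(x)|$, and group those whose places in the list lie in $[2^l,2^{l+1})$. Each group is admissible. By \eqref{adm} and Proposition \ref{weak},
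$$\Vert P_A^\V x\Vert\le2\sum_{1\le2^l\le m}s_{2^l}(x)\varphi(2^l)\lesssim\tilde\omega(m)\Vert x\Vert.$$
Thus $c_m(\V)\lesssim\tilde\omega(m)$. As $\tilde\omega$ is an unbounded rate, Theorem \ref{main} applies. For $\omega(m)=m^\alpha$ we have $\tilde\omega\lesssim\omega$.
\end{proof}

\subsection{Spaces with a prescribed optimal rate}

\begin{proof}[Proof of Theorem \ref{examples}]
\emph{Step 1: the space.} We define by induction disjoint finite sets $\Delta_n$, whose elements are said to have \emph{rank} $n$. Write $\Gamma_n=\Delta_1\cup\dots\cup\Delta_n$ and $\Gamma=\bigcup_n\Gamma_n$, and let $\delta_\gamma$ be the unit vectors of $\ell_1(\Gamma)$. With each $\gamma\in\Delta_n$ we define a vector $g_\gamma\in\ell_1(\Gamma_{n-1})$, and we put $d_\gamma^*=\delta_\gamma-g_\gamma$. Then $(d_\gamma^*)_{\gamma\in\Gamma_n}$ is a linear basis of $\ell_1(\Gamma_n)$. Let $T_p$ be the projection that fixes $d_\gamma^*$ for $\gamma\in\Gamma_p$ and annihilates the other $d_\gamma^*$. At stage $n$ it is already defined on $\ell_1(\Gamma_{n-1})$.

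The set $\Delta_n$ consists of the following elements. Here $\eta$ ranges over $\Gamma_{n-1}$, and $\varepsilon$ ranges over the fourth roots of unity in $\F$.
\begin{itemize}
\item One \emph{free} element $\tau_n$, with $g_{\tau_n}=0$.
\item All $\gamma=(n,j,p,\varepsilon,\eta)$ with $1\le j\le p\le n-2$. Such a $\gamma$ has \emph{weight} $j$ and \emph{age} $1$, and
$$g_\gamma=\tfrac14j^{\alpha-1}\varepsilon(I-T_p)\delta_\eta.$$
\item All $\gamma=(n,\xi,\varepsilon,\eta)$, where $\xi$ is a nonfree element of rank $p\le n-2$, weight $j$ and age $a<j$. Such a $\gamma$ has weight $j$ and age $a+1$, and
$$g_\gamma=\delta_\xi+\tfrac14j^{\alpha-1}\varepsilon(I-T_p)\delta_\eta.$$
\end{itemize}

We check by induction on the rank of $\gamma$ that $\Vert T_q\delta_\gamma\Vert_1\le2$ for all $q$. This is clear if $\gamma\in\Gamma_q$ or $\gamma$ is free. Otherwise $T_q\delta_\gamma=T_qg_\gamma$. For $q\le p$ this equals $0$ or $T_q\delta_\xi$. For $q>p$ its norm is at most $1+\frac14\Vert(T_q-T_p)\delta_\eta\Vert_1\le2$. Hence $\Vert T_q\Vert\le2$ on $\ell_1(\Gamma)$.

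Let $d_\gamma\in\ell_\infty(\Gamma)$ be the functionals biorthogonal to $(d_\gamma^*)$, and let $\X_\alpha$ be their closed span in $\ell_\infty(\Gamma)$. The spaces $\spn\{d_\gamma:\gamma\in\Delta_n\}$ form a finite-dimensional decomposition of $\X_\alpha$, with projections $T_n^*$. For $u\in\ell_\infty(\Gamma)$, the vector $T_n^*u$ belongs to $\spn\{d_\gamma:\gamma\in\Gamma_n\}$, agrees with $u$ on $\Gamma_n$, and has norm at most $2\max_{\eta\in\Gamma_n}|u(\eta)|$. This has three consequences. First,
\begin{equation}\label{local}
\Vert x\Vert\le2\max_{\eta\in\Gamma_n}|x(\eta)|\qquad\text{for }x\in\spn\{d_\gamma:\gamma\in\Gamma_n\}.
\end{equation}
Second, the natural map of $\ell_1(\Gamma)$ into $\X_\alpha^*$ is an isomorphic embedding. Third, $(d_\gamma)_{\gamma\in\Delta_n}$ is $2$-equivalent to the unit vector basis of $\ell_\infty(\Delta_n)$. Therefore $(d_\gamma)$, listed by rank, is a Schauder basis.

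Let $\gamma$ be nonfree, of weight $j$ and age $a$. Unfolding the definition gives
\begin{equation}\label{eval}
x(\gamma)=\sum_{r=1}^ad_{\xi_r}^*(x)+\tfrac14j^{\alpha-1}\sum_{r=1}^a\varepsilon_r\,x^{(r)}(\eta_r),\qquad x\in\X_\alpha.
\end{equation}
Here $a\le j\le p_0$, $p_r\ge p_{r-1}+2$, $p_a$ is the rank of $\gamma$, $\xi_r\in\Delta_{p_r}$ is nonfree, and $\eta_r\in\Gamma_{p_r-1}$. The vector $x^{(r)}$ is the part of the expansion of $x$ with ranks strictly between $p_{r-1}$ and $p_r$. Conversely, every such choice of $j$, $a$, $p_r$, $\varepsilon_r$ and $\eta_r$ comes from some $\gamma$.

\emph{Step 2: proof of b).} We claim that $x=\sum_{n\in A}a_nd_{\tau_n}$ satisfies $|x(\gamma)|\le|A|^\alpha$ whenever $|a_n|\le1$. This is clear for free $\gamma$, and we argue by induction on the rank. In \eqref{eval} the first sum vanishes, and the $x^{(r)}$ correspond to disjoint sets $A_r\subset A$. By H\"older's inequality,
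$$|x(\gamma)|\le j^{\alpha-1}\sum_{r=1}^a|A_r|^\alpha\le j^{\alpha-1}a^{1-\alpha}|A|^\alpha\le|A|^\alpha.$$
Since $\Vert d_{\tau_n}^*\Vert\le1$, the system $(d_{\tau_n},d_{\tau_n}^*)$ satisfies $c_m\le m^\alpha$. Theorem \ref{main} gives b).

\emph{Step 3: $\X_\alpha^*$ is isomorphic to $\ell_1$.} It suffices to show that the decomposition is shrinking. We follow the argument of \cite{FJ} for Tsirelson's space. If it is not shrinking, there are successive normalized blocks $x_k$ and $f\in\X_\alpha^*$ with $\inf_k\operatorname{Re}f(x_k)>0$. The infimum of the norms of the convex combinations of $(x_k)_{k\ge n}$ increases with $n$ to a limit $\rho>0$. So there are successive blocks $y_0,y_1,\dots$, each a convex combination of the $x_k$, such that $\Vert y_k\Vert\le1.1\rho$ and every convex combination of the $y_k$ has norm at least $0.9\rho$.

Let $q$ be the largest rank occurring in $y_0$, and put $z=\frac1{4q}\sum_{k=1}^{4q}y_k$. Then $\Vert y_0+z\Vert\ge1.8\rho$. We now bound $|(y_0+z)(\gamma)|$.
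\begin{itemize}
\item If $\gamma$ is free, at most one $y_k$ is nonzero at $\gamma$, which gives the bound $1.1\rho$.
\item If $\gamma$ is as in \eqref{eval} and $p_0\ge q$, then $y_0(\gamma)=0$, and we get the same bound.
\item If $p_0<q$, then $a<q$. So for fewer than $q$ indices $k\ge1$ does the interval spanned by the ranks of $y_k$ contain one of $p_1,\dots,p_a$. For every other $k\ge1$, \eqref{eval} gives $|y_k(\gamma)|\le\frac14\Vert y_k\Vert$. The bound is now $1.1\rho(1+\frac14+\frac14)=1.65\rho$.
\end{itemize}
Thus $\Vert y_0+z\Vert\le1.65\rho$, a contradiction.

\emph{Step 4: proof of a).} Suppose that $m\le p_0$ and that $x_r\neq 0$ has ranks strictly between $p_{r-1}$ and $p_r$, for $1\le r\le m$. By \eqref{local} we can choose $\eta_r$ and $\varepsilon_r$ with $\operatorname{Re}(\varepsilon_rx_r(\eta_r))\ge\Vert x_r\Vert/3$. Taking $j=a=m$ in \eqref{eval}, we get
\begin{equation}\label{lower}
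\Big\Vert\sum_{r=1}^mx_r\Big\Vert\ge\frac{m^{\alpha-1}}{12}\sum_{r=1}^m\Vert x_r\Vert.
\end{equation}

Now let $\B$ be any basis of $\X_\alpha$, and let $\V$ be a difference system of $\B$ relative to $\{d_\gamma^*:\gamma\in\Gamma\}$. We have $\inf_i\Vert v_i\Vert>0$. By \eqref{null}, a subsequence of $(v_i)$ differs by a norm-null sequence from successive blocks with a gap between the ranks of any two of them. So \eqref{lower} gives $\varphi(m)\gtrsim m^\alpha$.

The sequence $(v_i^*)$ is bounded and separated in a space isomorphic to $\ell_1$. By Rosenthal's theorem and the Schur property, it has a subsequence with $\Vert\sum_ia_iv_i^*\Vert\ge\kappa\sum_i|a_i|$ for some $\kappa>0$. By duality, for any $m$ terms of this subsequence there is $x$ with $\Vert x\Vert\le2/\kappa$ at which they all take the value $1$. Then $s_m(x)\ge1$, and Proposition \ref{weak} gives $\Lc_m\gtrsim\varphi(m)\gtrsim m^\alpha$.
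\end{proof}

\subsection{Semi-greedy Schauder bases}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Let $\V$ be a difference system of $\U$ relative to $\{z_n^*:n\in\N\}$. By Lemma \ref{diff}, $\sup_mc_m(\V)<\infty$ and $\varphi(m)\psi(m)\lesssim m$. Projecting onto the odd-numbered coordinates and using $\sup_mc_m(\U)<\infty$, we see that $\Vert a\Vert_\U\lesssim\Vert a\Vert_\V$. Since $\Vert\cdot\Vert_\U$ is not equivalent to the $c_0$-norm, $\varphi$ is unbounded. Fix integers with
$$N_1=1,\qquad N_{n+1}\ge4N_n,\qquad\varphi(N_{n+1})\ge2\varphi(N_n),$$
and put $D(p)=N_1+\dots+N_p$. It is essential that these are fixed before the cells are chosen.

\emph{Step 1: an auxiliary basis.} We construct a semi-normalized Schauder basis $(w_q,w_q^*)$ of $\X$ and cells $B_1<B_2<\cdots$ in $\N$, with $|B_n|=N_n$, that have the following property. Put $p_0=0$ and $p_k=\max B_k$. If
\begin{equation}\label{small}
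A\subset B_{k+1}\cup B_{k+2}\cup\cdots\quad\text{and}\quad|A|\le D(p_k+1)\qquad\text{for some }k\ge0,
\end{equation}
then
\begin{equation}\label{good}
\begin{gathered}
\Big\Vert\sum_{q\in A}a_qw_q\Big\Vert\approx\Vert a\Vert_\Sp,\qquad\Big\Vert\sum_{q\in A}a_qw_q^*\Big\Vert\lesssim\psi(|A|)\max_q|a_q|,\\
\Big\Vert\sum_{q\in A}w_q^*\otimes w_q\Big\Vert\lesssim1.
\end{gathered}
\end{equation}

By \eqref{null}, and because each $v_i^*$ lies in the closed span of $(z_n^*)$, a gliding hump argument applies to $v_i$ and $v_i^*$ simultaneously. It gives indices $i_1<i_2<\cdots$ and $0=q_0<q_1<\cdots$, and pairs
$$y_s\in E_s:=\spn\{z_n:q_{s-1}<n\le q_s\},\qquad y_s^*\in\spn\{z_n^*:q_{s-1}<n\le q_s\},$$
such that $y_s^*(y_s)=1$ and $\sum_s(\Vert y_s-v_{i_s}\Vert+\Vert y_s^*-v_{i_s}^*\Vert)$ is as small as we wish. Once $q_{s-1}$ is known, $i_s$ may be taken arbitrarily large. Let $B_1$ consist of the first $N_1$ of the numbers $q_s$, $s\ge1$, let $B_2$ consist of the next $N_2$, and so on. We require $i_s\ge\nu(D(p_k+1))$ whenever $q_s\in B_{k+1}$.

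Any two hyperplanes of a finite-dimensional normed space are isomorphic with an absolute constant. Therefore $E_s\cap\ker y_s^*$ has a normalized basis whose basis constant is bounded independently of $s$. List this basis followed by $y_s$, and concatenate these lists over $s$. The result is a Schauder basis $(w_q)$ of $\X$ with $w_{q_s}=y_s$ and $w_{q_s}^*=y_s^*$. A set satisfying \eqref{small} corresponds to an admissible set of indices $i_s$, so \eqref{good} follows from \eqref{adm}.

Since $p_k\ge k$, every deep set satisfies \eqref{small}. Thus \eqref{H1} holds with $\omega=1$.

\emph{Step 2: the new basis.} Put
$$\bar w_k=\frac1{\varphi(N_k)}\sum_{q\in B_k}w_q,\qquad\bar w_k^*=\frac{\varphi(N_k)}{N_k}\sum_{q\in B_k}w_q^*,$$
$$Q_k=\sum_{q\in B_k}w_q^*\otimes w_q-\bar w_k^*\otimes\bar w_k.$$
The sequences $(\bar w_k)$ and $(\bar w_k^*)$ are bounded. Assign the \emph{position} $p_k$ to the pair $(\bar w_k,\bar w_k^*)$. For $q\notin\bigcup_kB_k$, assign the position $q$ to the pair $(w_q,w_q^*)$. Let $(x_n,x_n^*)_{n\ge1}$ list all these pairs in increasing order of position. This is a system, so \eqref{H2} holds with $\omega=1$. Define $e_i$ and $e_i^*$ by \eqref{mix}. Then \eqref{deep} holds with $\omega=1$.

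For $i\in B_n$, the centered vector $w_i-N_n^{-1}\sum_{j\in B_n}w_j$ is annihilated by every $x_l^*$, and the corresponding centered functional annihilates every $x_l$. It follows that $(e_i,e_i^*)$ is biorthogonal, and that
$$R_n:=\sum_{i\in B_1\cup\dots\cup B_n}e_i^*\otimes e_i=\sum_{l=1}^n(Q_l+x_l^*\otimes x_l).$$
By \eqref{sums}, the span of the $e_i$ contains all the $x_n$. Hence it contains all the centered vectors and all the $\bar w_k$, and therefore every $w_q$.

We claim that $\sup_n\Vert R_n\Vert<\infty$. Let $p\ge n$ be the position of $x_n$, and let $k$ be the least index with $p_k>p$. The averages that occur among $x_1,\dots,x_n$ are $\bar w_1,\dots,\bar w_{k-1}$. So $k\le n+1$, and
$$R_n=\sum_{q\le p}w_q^*\otimes w_q-\sum_{q\in B_k,\ q\le p}w_q^*\otimes w_q+\sum_{l=k}^nQ_l.$$
The first term is uniformly bounded because $(w_q)$ is a Schauder basis, and the second by \eqref{good}. For the third, let $A=\bigcup_{l\in J}B_l$ be a union of cells that satisfies \eqref{small}. By \eqref{good} and Lemma \ref{diff} b),
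$$\Big\Vert\sum_{l\in J}\bar w_l^*(x)\bar w_l\Big\Vert\lesssim\Vert(w_q^*(x))_{q\in A}\Vert_\Sp\lesssim\Big\Vert\sum_{q\in A}w_q^*(x)w_q\Big\Vert\lesssim\Vert x\Vert.$$
Hence $\Vert\sum_{l\in J}Q_l\Vert\lesssim1$. This applies to $A=B_k$. It also applies to $A=B_{k+1}\cup\dots\cup B_n$, because $n\le p<p_k$ gives $|A|\le D(n)\le D(p_k+1)$. The claim follows.

Every partial sum projection of $(e_i)$ has the form $R_n+P_A$ with $A\subset B_{n+1}$, where $R_0=0$. By the claim and \eqref{deep}, $(e_i)$ is a Schauder basis of $\X$.

\emph{Step 3: quasi-greediness and democracy.} As in \eqref{Phi}, $\Phi(m)\lesssim\varphi(m)$. Let $G$ be a greedy set of $x$ with $|G|=m\ge1$, and let $t=\min_{i\in G}|e_i^*(x)|$. Choose $n$ with $N_n\le m<N_{n+1}$, and put $W=B_1\cup\dots\cup B_n$.

The sets $G\cap B_n$ and $G\setminus W$ are deep or empty. Since $N_1+\dots+N_{n-1}\le m/3$, one of them has $j\ge m/3$ elements. The second estimate in \eqref{deep} gives $jt\lesssim j\Vert x\Vert/\varphi(j)$. Therefore
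\begin{equation}\label{squeeze}
t\varphi(m)\lesssim\Vert x\Vert.
\end{equation}
Now write
$$P_Gx=R_nx+P_{G\setminus W}x-P_{W\setminus G}x.$$
The first two terms have norm $\lesssim\Vert x\Vert$, by Step 2 and \eqref{deep}. The last has at most $2m$ coefficients, each of modulus at most $t$. By \eqref{squeeze}, its norm is at most $t\Phi(2m)\lesssim\Vert x\Vert$. So the basis is quasi-greedy.

Finally, \eqref{squeeze} applied to $x=\sum_{i\in G}e_i$ gives $\Vert\sum_{i\in G}e_i\Vert\approx\varphi(|G|)$ for every finite $G$. So the basis is democratic, and Theorem \ref{known} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
A normalized unconditional basis of a complemented subspace gives a system with bounded constants $c_m$. By Sobczyk's theorem, every copy of $c_0$ in $\X$ is complemented. Theorem \ref{main} settles the first two cases of a).

Let $\X$ be a weak Hilbert space. We use the following facts from \cite[Chapters 12 and 14]{P}. The space $\X$ is reflexive, and $\X^*$ is also weak Hilbert. Moreover, there is $C$ such that, for each $m$, some subspace of finite codimension has all its $m$-dimensional subspaces $C$-isomorphic to $\ell_2^m$. Take a difference system $\V$ of any system, relative to a dense sequence in $\X^*$. Then $(v_i)$ and $(v_i^*)$ are weakly null. After passing to a subsequence, both generate spreading models. These models are unconditional and uniformly Hilbertian in each finite dimension, so they are equivalent to the $\ell_2$-norm. Thus, with constants independent of $m$, for $|A|\le m$ and $\min A$ large enough,
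$$\Vert P_A^\V x\Vert\lesssim\Big(\sum_{i\in A}|v_i^*(x)|^2\Big)^{1/2}\lesssim\Vert x\Vert.$$
Theorems \ref{main} and \ref{endpoint} give the last case of a), and c).

For b), let $(u_n)$ be equivalent to the unit vector basis of $\ell_1$. The inclusion of $\ell_1$ into $\ell_2$ is $2$-summing, so it extends to $\X$. The coordinates of the extension are functionals $u_n^*$ biorthogonal to $(u_n)$, with $\sum_n|u_n^*(x)|^2\lesssim\Vert x\Vert^2$. Hence $c_m(\U)\lesssim\sqrt m$, and Theorem \ref{main} applies.
\end{proof}

\section{Open questions}

A gap remains in the bounded case. By the proof of Theorem \ref{cheb}, a space with a semi-greedy basis contains a system with $c_m=O(\log(m+1))$. The sufficient condition in Theorem \ref{endpoint} asks for $c_m=O(1)$.

\medskip
\textbf{Question 1}: Is there a space with a semi-greedy basis in which every basis satisfies $\Lb_m\gtrsim\log m$?
\medskip

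The proof of Theorem \ref{endpoint} needs bounded constants $c_m$ to control the partial sums.

\medskip
\textbf{Question 2}: If $\X$ has a Schauder basis with $k_m=O(\omega(m))$, where $\omega$ is an unbounded rate, does it have a Schauder basis with $\Lb_m=O(\omega(m))$?
\medskip

The lower bounds in Theorem \ref{examples} use that the dual space is isomorphic to $\ell_1$.

\medskip
\textbf{Question 3}: Is there a reflexive space in which every basis satisfies $\Lb_m\approx m$?

\end{document}
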